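\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ff}{\mathcal F}
\newcommand{\kk}{\mathcal K}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}

\title{A short proof of Kleitman's conjecture\\ on partition-free families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-element set is partition-free if none of its members is the union of two disjoint members. Kleitman conjectured that such a family has at most $\binom n{m+1}+\ldots+\binom n{2m+1}$ members, where $m=\lfloor n/3\rfloor$, and proved this for $n=3m+1$. Frankl and Kupavskii settled the other two residue classes for $m\ge 6$, and found the extremal families, by two long discharging arguments. We give a short, self-contained proof of their theorem, including the extremal families. It is a single induction for all three residue classes, and it works for every $n\ge 4$.
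\end{abstract}

\section{Introduction}

Write $[n]:=\{1,\ldots,n\}$. For a set $D$, let $2^D$ be the collection of all its subsets and $\binom Dk$ the collection of its $k$-element subsets. Ever since Sperner's theorem on antichains \cite{S}, extremal set theory has asked how large a family $\ff\subset 2^{[n]}$ can be if it avoids a given configuration.

The configuration studied here was suggested by Erd\H os. Call $\ff$ \underline{partition-free} if $A\cup B\notin\ff$ whenever $A,B\in\ff$ are disjoint. The sets need not be distinct, so in particular $\emptyset\notin\ff$. The first exact result dates from 1968.

\begin{thm}[Kleitman \cite{Kl}]\label{thmkl}
For $n=3m+1$, every partition-free family $\ff\subset 2^{[n]}$ satisfies
\begin{equation}\label{main}
|\ff|\le\sum_{k=m+1}^{2m+1}\binom nk .
\end{equation}
\end{thm}

Kleitman conjectured the same bound for $n=3m$ and $n=3m+2$. Three constructions attain it. Each is partition-free, because it confines an additive function of $F$ to the interval $[m+1,2m+1]$.

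\medskip\noindent\textbf{Example 1.} For $m=\lfloor n/3\rfloor$ put $\kk(n):=\{F\subset[n]:m+1\le|F|\le 2m+1\}$.

\medskip\noindent\textbf{Example 2.} For $n=3m+2$ and $x\in[n]$ put
$$\mathcal D_x(n):=\{F\subset[n]:m+1\le|F\setminus\{x\}|\le 2m+1\}.$$
In \cite{FK} this is called the double of $\kk(3m+1)$. Compared with $\kk(n)$, it loses the $(m+1)$-sets through $x$ and gains the $(2m+2)$-sets through $x$. There are $\binom{3m+1}m$ of each.

\medskip\noindent\textbf{Example 3.} For $n=3m$ and $x\in[n]$ put
$$\tilde\kk_x(n):=\{F\subset[n]:m+1\le|F|+|F\cap\{x\}|\le 2m+1\}.$$
Compared with $\kk(n)$, it loses the $(2m+1)$-sets through $x$ and gains the $m$-sets through $x$. There are $\binom{3m-1}{m-1}$ of each.

\medskip
Frankl and Kupavskii \cite{FK} proved the following theorem for $m\ge6$. Our purpose is to give a simple proof of it, which also covers the smaller values of $m$.

\begin{thm}\label{thmmain}
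Let $n\ge4$ and $m=\lfloor n/3\rfloor$. Every partition-free family $\ff\subset2^{[n]}$ satisfies \eqref{main}. Equality holds if and only if
\begin{itemize}
\item $\ff=\kk(n)$, or
\item $n=3m+2$ and $\ff=\mathcal D_x(n)$ for some $x\in[n]$, or
\item $n=3m$ and $\ff=\tilde\kk_x(n)$ for some $x\in[n]$.
\end{itemize}
\end{thm}

Kleitman's proof is a linear combination of inequalities obtained by averaging over triples of disjoint sets. Frankl and Kupavskii supplement these inequalities with two weighted auxiliary families, one for each remaining residue class, and analyze them by discharging. For $n=3m$ this takes ten steps and a lemma on weighted vertex covers.

We argue by induction on the ground set instead, keeping the weights $\binom nk$ of the layers fixed while the ground set shrinks. If the current ground set belongs to $\ff$, we pair each of its subsets with its complement. If it does not, we delete a random element. This alone proves \eqref{main} for $n=3m+1$ and $n=3m+2$. For $n=3m$, one step of the induction also uses the fact that a cycle of length $2m+1$ has no $m+1$ independent vertices.

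The ingredients are known in other settings. The quantity that we estimate is a weighted form of the function in Lubell's proof of Sperner's theorem \cite{L}. Deleting elements until a member of $\ff$ is reached amounts to grouping full chains by their largest member from $\ff$. This is an instance of the partition method of Griggs, Li and Lu \cite{GLL}, who use the unweighted form of Lemma~\ref{lemL}(i) for diamond-free families. The pairing is the analogue of the folklore argument that pairs $a$ with $d-a$ in a sum-free set of integers containing $d$. Lemma~\ref{lemekr} is a case of the Erd\H os--Ko--Rado theorem \cite{EKR}.

Section 2 sets up the induction. Section 3 treats $n=3m+1$ and $n=3m+2$, Section 4 treats $n=3m$, and Section 5 contains some remarks.

\section{Basic tools}

Fix $n\ge4$, $m=\lfloor n/3\rfloor$ and a partition-free family $\ff\subset2^{[n]}$. Note that $2m+2\le n$. Sets outside $\ff$ are called \underline{missing}. We write $D+v$ and $D-v$ for $D\cup\{v\}$ and $D\setminus\{v\}$. Put $w_k:=\binom nk$, and let $M$ be the right-hand side of \eqref{main}. Recall that
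\begin{equation}\label{binom}
w_a\le w_b\quad\text{if }0\le a<b\text{ and }a+b\le n,\quad\text{with equality only if }a+b=n.
\end{equation}

For $D\subset[n]$ let $p_k(D)$ be the proportion of the $k$-subsets of $D$ that belong to $\ff$. Define
$$L(D):=\sum_{k=0}^{|D|}w_k\,p_k(D),\qquad g(d):=\sum_{d/2<k\le d}w_k+\frac12w_{d/2},$$
where the last term is omitted for odd $d$. Then $L(\emptyset)=0$, $L([n])=|\ff|$ and $g(2m+1)=M$.

\begin{lem}\label{lemL}
Let $D\subset[n]$ and $d=|D|\ge1$.
\begin{itemize}
\item[\rm(i)] If $D\notin\ff$, then $L(D)=\frac1d\sum_{v\in D}L(D-v)$.
\item[\rm(ii)] If $D\in\ff$, then $L(D)\le g(d)$. If equality holds and $d<n$, then $\ff$ contains all subsets of $D$ of size greater than $d/2$, none of size less than $d/2$, and exactly one of any two disjoint subsets of size $d/2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $p_d(D)=0$, and for $k<d$ the number $p_k(D)$ is the average of the numbers $p_k(D-v)$.

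(ii) For $A\subset D$, at most one of $A$ and $D\setminus A$ is in $\ff$. Thus $p_k(D)+p_{d-k}(D)\le1$ for all $k$. For even $d$ this gives $p_{d/2}(D)\le\frac12$. For $k>d/2$ it gives, by \eqref{binom},
\begin{equation}\label{pair}
w_k\,p_k(D)+w_{d-k}\,p_{d-k}(D)\le w_k .
\end{equation}
Summing, we get $L(D)\le g(d)$. If $d<n$, then $w_{d-k}<w_k$ in \eqref{pair}. So equality requires $p_k(D)=1$ and $p_{d-k}(D)=0$ for all $k>d/2$, and also $p_{d/2}(D)=\frac12$ when $d$ is even.
\end{proof}

Next we locate the maximum of $g$.

\begin{lem}\label{lemg}
We have
$$g(0)<g(1)<\ldots<g(2m)\qquad\text{and}\qquad M\ge g(2m+2)>\ldots>g(n).$$
Moreover, $g(2m)<M$ if $n\ne3m$, and $g(2m+2)=M$ if and only if $n=3m+2$.
\end{lem}

\begin{proof}
For both parities of $d$ the definition gives
\begin{equation}\label{diff}
g(d)-g(d-1)=w_d-\tfrac12w_{\lfloor d/2\rfloor}.
\end{equation}
By \eqref{binom} this is positive whenever $d+\lfloor d/2\rfloor\le n$. That covers $d\le2m$, and also $d=2m+1$ if $n\ne3m$.

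Now take $d=2m+2$. If $n=3m+2$, then $2w_{2m+2}=2w_m=w_{m+1}$, so \eqref{diff} is zero. Otherwise $2w_{2m+2}\le2w_{m-1}<w_m\le w_{m+1}$, so \eqref{diff} is negative. As $d$ grows from $2m+2$ to $n$, the term $w_d$ strictly decreases and $w_{\lfloor d/2\rfloor}$ does not decrease. Hence \eqref{diff} is negative for $d>2m+2$.
\end{proof}

Since $g$ increases up to $2m$, Lemma~\ref{lemL} and induction on $|D|$ yield the following.

\begin{cor}\label{corsmall}
If $|D|\le2m$, then $L(D)\le g(|D|)$. If $D$ is missing and $1\le|D|\le2m+1$, then $L(D)\le g(|D|-1)$.
\end{cor}

Since $g$ does not increase after $2m+1$, only one size of $D$ remains to be examined.

\begin{cla}\label{clared}
Assume that
\begin{equation}\label{key}
L(D)\le M\quad\text{for every }D\in\tbinom{[n]}{2m+1}.
\end{equation}
Then \eqref{main} holds. Put $s:=2m+2$ if $n=3m+2$, and $s:=2m+1$ otherwise. If $|\ff|=M$, then all sets of size greater than $s$ are missing, and $L(D)=M$ for every $s$-set $D$.
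\end{cla}

\begin{proof}
By Lemmas~\ref{lemL} and~\ref{lemg} and induction on $|D|$, the bound $L(D)\le M$ extends to all $D$ with $|D|\ge2m+1$. For $D=[n]$ it is \eqref{main}.

Suppose that $|D|>s$ and $L(D)=M$. As $g(|D|)<M$, the set $D$ is missing, and Lemma~\ref{lemL}(i) forces $L(D-v)=M$ for every $v\in D$. If $|\ff|=M$, apply this repeatedly, starting from $[n]$.
\end{proof}

\section{The proof of Theorem~\ref{thmmain} for $n=3m+1$ and $n=3m+2$}

Let $|D|=2m+1$. If $D\in\ff$, then $L(D)\le g(2m+1)=M$ by Lemma~\ref{lemL}(ii). If $D\notin\ff$, then $L(D)\le g(2m)<M$ by Corollary~\ref{corsmall} and Lemma~\ref{lemg}. This proves \eqref{key}, and with it \eqref{main}.

\medskip\noindent\textbf{Extremal families}\smallskip

Let $|\ff|=M$. The previous paragraph and the equality case of Lemma~\ref{lemL}(ii) show that
\begin{equation}\label{tight}
\text{if }|D|=2m+1\text{ and }L(D)=M,\text{ then }\ff\cap2^D=\kk(n)\cap2^D.
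\end{equation}
For $n=3m+1$, Claim~\ref{clared} now gives $\ff=\kk(n)$.

Let $n=3m+2$. By Claim~\ref{clared}, the members of $\ff$ have size at most $2m+2$, and every $(2m+2)$-set $U$ has $L(U)=M=g(2m+2)$. If $U\in\ff$, then the equality case of Lemma~\ref{lemL}(ii) applies to $U$. If $U\notin\ff$, then by Lemma~\ref{lemL}(i) and \eqref{key} we may apply \eqref{tight} to each $U-v$. It follows that $\ff$ differs from $\kk(n)$ only in sets of sizes $m+1$ and $2m+2$, and that
\begin{equation}\label{one}
\text{for disjoint $(m+1)$-sets $P,Q$, exactly one of $P$, $Q$, $P\cup Q$ is missing.}
\end{equation}

If no $(m+1)$-set is missing, then $\ff=\kk(n)$. Otherwise some $(m+1)$-sets are missing and, by \eqref{one}, some are not. Passing from one kind to the other by exchanging one element at a time, we find elements $x,y$ and an $m$-subset $A$ of $X:=[n]\setminus\{x,y\}$ such that
\begin{equation}\label{xy}
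A+x\notin\ff,\qquad A+y\in\ff.
\end{equation}
Let $B$ be an $m$-subset of $X\setminus A$. Applying \eqref{one} to $A+x$ and $B+y$, we see that $B+y$ and $A\cup B\cup\{x,y\}$ are in $\ff$. Applying it to $A+y$ and $B+x$, we see that $B+x\notin\ff$. So $B$ also has property \eqref{xy}. Since $|X|=3m$, any two $m$-subsets of $X$ are disjoint from a common third one. Hence all $m$-subsets of $X$ have property \eqref{xy}.

Every $(m+1)$-set avoiding $x$ is disjoint from one of the missing sets $B+x$, $B\in\binom Xm$, and every $(2m+2)$-set through $x$ contains one of them. By \eqref{one}, the sets of both kinds belong to $\ff$. Thus $\ff\supset\mathcal D_x(n)$, and the two families are equal because they have the same size.

\section{The proof of Theorem~\ref{thmmain} for $n=3m$}

Here $m\ge2$. The \underline{star} in $D$ with center $x$ is the family of all $m$-subsets of $D$ that contain $x$. We need one case of the Erd\H os--Ko--Rado theorem \cite{EKR}, with uniqueness (see \cite{HM}). For completeness we include the standard proof by Katona's circle \cite{Ka}.

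\begin{lem}\label{lemekr}
Let $|D|=2m+1$, and let $\mathcal A\subset\binom Dm$ have no two disjoint members. Then $|\mathcal A|\le\frac m{2m+1}\binom{2m+1}m$, with equality only if $\mathcal A$ is a star.
\end{lem}

\begin{proof}
Place $D$ on a circle. For $v\in D$, the set $D-v$ splits into two arcs of length $m$. Regard this pair of arcs as an edge $e_v$. These edges form a cycle through all $2m+1$ arcs of length $m$. The arcs from $\mathcal A$ are independent in this cycle, so there are at most $m$ of them. Averaging over the circular orders gives the bound.

In the case of equality, every order has $m$ arcs in $\mathcal A$. An independent set of size $m$ in the cycle avoids exactly one edge $e_x$ and is determined by it, so it consists of the $m$ arcs through $x$. Swap two neighboring points other than $x$. If they lie in the same arc of $e_x$, then $e_x$ is unchanged. Otherwise the arcs through $x$ are unchanged. Either way the new order yields the same $x$. Such swaps lead to all circular orders, so $\mathcal A$ is the star with center $x$.
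\end{proof}

We have $w_{2m}=w_m$ and $w_{2m+1}=\frac m{2m+1}w_m$, so \eqref{diff} gives
\begin{equation}\label{values}
g(2m)=M+\frac{w_m}{4m+2},\qquad g(2m-1)=g(2m)-\frac{w_m}2 .
\end{equation}
To verify \eqref{key}, take a $(2m+1)$-set $D$. It is of one of three types.

\medskip\noindent\textbf{a) $D\in\ff$.} Then $L(D)\le M$ by Lemma~\ref{lemL}(ii).

\medskip\noindent\textbf{b) $D$ is missing, and none of its $2m$-subsets is missing.} Then two disjoint subsets of $D$ of total size $2m$ are never both in $\ff$. Hence $p_k(D)+p_{2m-k}(D)\le1$, so \eqref{pair} holds with $d=2m$ for $m<k\le2m$. Also $p_m(D)\le\frac m{2m+1}$ by Lemma~\ref{lemekr}. Therefore
$$L(D)\le\sum_{k=m+1}^{2m}w_k+\frac m{2m+1}w_m=M.$$

\noindent\textbf{c) $D$ is missing, and $j\ge1$ of its $2m$-subsets are missing.} By Lemma~\ref{lemL}(i), Corollary~\ref{corsmall} and \eqref{values},
$$L(D)\le g(2m)-\frac j{2m+1}\cdot\frac{w_m}2=M-\frac{(j-1)w_m}{4m+2}\le M.$$

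This proves \eqref{key}, and with it \eqref{main}.

\medskip\noindent\textbf{Extremal families}\smallskip

Let $|\ff|=M$. By Claim~\ref{clared}, the members of $\ff$ have size at most $2m+1$, and $L(D)=M$ for every $(2m+1)$-set $D$. For the three types this means the following.

\begin{itemize}
\item[a)] $\ff\cap2^D=\kk(n)\cap2^D$, by Lemma~\ref{lemL}(ii).
\item[b)] $\ff\cap\binom Dm$ is a star, by Lemma~\ref{lemekr}. All subsets of $D$ of size less than $m$ are missing, by equality in \eqref{pair}.
\item[c)] Exactly one $2m$-subset $E$ of $D$ is missing, and $\ff\cap\binom Dm=\binom Em$.
\end{itemize}
To see c), note that equality requires $j=1$ and $L(E)=g(2m-1)$. By Lemma~\ref{lemL}(i) and Corollary~\ref{corsmall}, each $E-v$ with $v\in E$ has $L(E-v)=g(2m-1)$ and lies in $\ff$. So Lemma~\ref{lemL}(ii) gives $\binom Em\subset\ff$. Any other $m$-subset $A$ of $D$ is disjoint from some $B\in\binom Em$. As $A\cup B\ne E$, we have $A\cup B\in\ff$, and so $A$ is missing.

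In fact, type c) does not occur. Suppose that it does, and let $E$ be as above. Since $n-2m\ge2$, we can form a $(2m+1)$-set $D'$ by deleting an element $v$ of $E$ and adding two elements from outside $E$. The $m$-subsets of $E-v$ are in $\ff$ and have no common element, because $2m-1>m$. So $D'$ must be of type c), and its missing $2m$-subset $E'$ contains $E-v$. But then $E\cup E'$ is a $(2m+1)$-set with two missing $2m$-subsets, which fits none of the three descriptions.

If all $(2m+1)$-sets are of type a), then $\ff=\kk(n)$. Otherwise let $D$ be of type b), with center $x$. Let $D'$ be obtained from $D$ by exchanging one element other than $x$. The $m$-subsets of $D\cap D'$ through $x$ are in $\ff$ and have no other common element, so $D'$ is of type b) with center $x$ as well. By repeated exchanges, the same is true of every $(2m+1)$-set through $x$. In particular, all these sets are missing. Every set of size at most $m$ lies in one of them, so it can belong to $\ff$ only if it is an $m$-set through $x$. Thus $\ff\subset\tilde\kk_x(n)$, and comparing sizes gives $\ff=\tilde\kk_x(n)$. Theorem~\ref{thmmain} is proved.

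\section{Discussion}

The function $g$ explains the difference between the residue classes. For $n=3m+1$ it attains its maximum only at $2m+1$, and the extremal family is unique. For $n=3m+2$ there is a tie with $2m+2$, which accounts for Example 2. For $n=3m$ the maximum is at $2m$ and exceeds $M$ by $w_m/(4m+2)$. Lemma~\ref{lemekr} removes exactly this excess, and its equality case accounts for Example 3.

The bound \eqref{main} holds for all $n\ge1$: it is trivial for $n\le2$, and the proof of the inequality in Section 4 applies to $n=3$. The list of extremal families does not extend to $n=3$, as $\{\{1\},\{2\},\{3\},\{1,2,3\}\}$ shows.

Frankl and Kupavskii \cite{FK} also prove companion theorems for three cross partition-free families, which we have not treated. In that setting the current ground set may lie in some of the families and not in the others, and then neither part of Lemma~\ref{lemL} applies directly. It would be interesting to adapt the induction to this case.

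\begin{thebibliography}{9}

\bibitem{EKR} P. Erd\H os, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 12 (1961), 313--320.

\bibitem{FK} P. Frankl and A. Kupavskii, \emph{Partition-free families of sets}, arXiv:1706.00215 (2017).

\bibitem{GLL} J. R. Griggs, W.-T. Li and L. Lu, \emph{Diamond-free families}, J. Combin. Theory Ser. A 119 (2012), 310--322; arXiv:1010.5311.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, \emph{Some intersection theorems for systems of finite sets}, Quart. J. Math. Oxford 18 (1967), 369--384.

\bibitem{Ka} G. O. H. Katona, \emph{A simple proof of the Erd\H os--Chao Ko--Rado theorem}, J. Combin. Theory Ser. B 13 (1972), 183--184.

\bibitem{Kl} D. J. Kleitman, \emph{On families of subsets of a finite set containing no two disjoint sets and their union}, J. Combin. Theory 5 (1968), 235--237.

\bibitem{L} D. Lubell, \emph{A short proof of Sperner's lemma}, J. Combin. Theory 1 (1966), 299.

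\bibitem{S} E. Sperner, \emph{Ein Satz \"uber Untermengen einer endlichen Menge}, Math. Z. 27 (1928), 544--548.

\end{thebibliography}
\end{document}
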